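# A short proof of the trace-norm limit from Hartree to Vlasov for inverse power law potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saffirio proved that the Hartree dynamics of fermionic mixed states with interaction $|x|^{-\alpha}$, $0<\alpha<1/2$, is approximated in trace norm by the Vlasov dynamics. We give a short, self-contained proof. The singularity is handled by one Cauchy–Schwarz inequality, with a weight that vanishes at the singular point. The proof needs fewer hypotheses, allows sign-changing Wigner functions, and gives the rate $\varepsilon^2$.

## 1. Introduction

### The theorem

Let $0<\alpha<1/2$, $V(x)=\pm|x|^{-\alpha}$ on $\mathbb R^3$, $N\ge1$ and $\varepsilon=N^{-1/3}$. We compare the Hartree equation
$$
i\varepsilon\,\partial_t\omega_t=[H_t,\omega_t],\qquad H_t=-\varepsilon^2\Delta+V*\rho_t,\qquad \rho_t(x)=N^{-1}\omega_t(x,x), \tag{H}
$$
with the Vlasov equation
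$$
\partial_tf+2v\cdot\nabla_xf+E_f\cdot\nabla_vf=0,\qquad E_f=-\nabla V*\varrho_f,\qquad \varrho_f=\int f\,dv. \tag{V}
$$
The Weyl quantization, which inverts the Wigner transform, is the operator with kernel
$$
\operatorname{Op}f(x,y)=N\int f\Big(\frac{x+y}2,v\Big)e^{iv\cdot(x-y)/\varepsilon}\,dv .
$$
Write $z=(x,v)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$, and set
$$
\|f\|_{(k)}^2=\sum_{|\beta|\le k}\|\langle z\rangle^4\partial^\beta f\|_{L^2}^2,
\qquad
\|K\|_*=N^{-1}\operatorname{tr}|K|+N^{-1/2}\|K\|_{\rm HS}.
$$
Thus $\|\cdot\|_{(k)}$ is the $H^k_4$ norm of [S].

As in [S], the Hartree solution is given. It is the usual finite-energy one: $\omega_t=U(t,0)\omega_0U(t,0)^*$, where $U$ is the unitary propagator of $H_t$, $\omega_0\ge0$, and $\operatorname{tr}(1-\Delta)\omega_t$ is locally bounded in $t$. By Hardy's inequality, $V*\rho_t$ is then a bounded potential for each $N$. We need no uniformity in $N$ here.

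**Theorem 1.** *Let $f_0$ be real-valued with $\|f_0\|_{(6)}\le M$, and let $T>0$. There is a constant $C=C(\alpha,M,T)$ such that the following holds.*

*(i) Equation (V) has a unique solution in $C([0,T];L^1)$ with datum $f_0$ and bounded density $\varrho_f$. It satisfies $\|f_t\|_{(6)}\le C$ for $0\le t\le T$.*

*(ii) For every $N$, every solution $\omega_t$ of (H) and $0\le t\le T$,*
$$
\|\omega_t-\operatorname{Op}f_t\|_*\le e^{Ct}\big(\|\omega_0-\operatorname{Op}f_0\|_*+Ct\,\varepsilon^2\big).
$$
*In particular, if $f_0$ is the Wigner transform of $\omega_0$, then*
$$
\operatorname{tr}|\omega_t-\operatorname{Op}f_t|\le Ct\,e^{Ct}N\varepsilon^2 . \tag{1}
$$

This contains Saffirio's main theorem [S, Theorem 1.1]. There $\delta\in(0,5/12)$ and $0<\alpha<\frac12-\frac65\delta$. The data satisfy $0\le\omega_N\le1$, $\operatorname{tr}\omega_N=N$ and $\operatorname{tr}(-\varepsilon^2\Delta)\omega_N\le CN$. Their Wigner transforms $W_N$ satisfy four hypotheses (H1)–(H4), and (H4) includes $\sup_N\|W_N\|_{(6)}<\infty$. The conclusion is
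$$
\operatorname{tr}|\omega_t-\operatorname{Op}f_t|\le e^{C_1't}N\big(C_3'\varepsilon^{\frac25+\frac35\delta}+C_2'\varepsilon+\text{further positive terms}\big),
$$
with constants depending on the data and on $T$. This follows from (1) with $f_0=W_N$, since $\varepsilon\le1$. The Hilbert–Schmidt estimate [S, Theorem 1.2] follows from (ii) in the same way.

### Previous results

Lions and Paul [LP] proved weak convergence without a rate, including for the Coulomb potential. Benedikter, Porta, Saffirio and Schlein [BPSS] proved the trace-norm rate $\varepsilon$ for regular potentials. They used Duhamel's formula and a factorization into two Hilbert–Schmidt operators. Saffirio [S] reached $0<\alpha<1/2$ by combining this with the Fefferman–de la Llave decomposition of $V$ into Gaussians and a long sequence of kernel estimates.

The strongest and simplest previous trace-norm argument that I know is that of Lafleche and Saffirio [LS1], reviewed in [LS2] and recently extended to magnetic fields in [CY]. It gives the rate $\varepsilon$ and includes the Coulomb potential, for nonnegative $f_0$ with at least seven derivatives. Even for $\alpha<1/2$, it uses the following steps:

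1. a bound on $\operatorname{tr}|[V(\cdot-a),\omega]|$ by $L^p$ norms of the density of $|[x,\omega]|$, obtained by decomposing $V$ as in [PRSS];
2. a quantum kinetic interpolation inequality for that density;
3. a Calderón–Vaillancourt theorem;
4. moment bounds for $|\operatorname{Op}\nabla_vf|$;
5. a separate estimate of the Taylor remainder;
6. the global regularity theory of the Vlasov equation.

In Hilbert–Schmidt norm, the rate $\varepsilon$ is known for the Coulomb potential [CLS]. The rate $\varepsilon^2$ is known for small data when $1<\alpha<5/3$ [HH]. For smooth potentials there are expansions to all orders [AKN].

### What is new

Steps 1–5 are replaced by one elementary inequality, (5) below. The factorization of [BPSS] applies $\langle x\rangle^2(1-\varepsilon^2\Delta_x)$ to a kernel. This fails for the commutator with $V(\cdot-a)$, because $\Delta V\notin L^2_{\rm loc}$. However, the weight $\langle x\rangle^2$ is never differentiated, and only the square integrability of its reciprocal matters. We may therefore multiply it by $\min(1,|x-a|)$, which removes the obstruction.

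The same inequality bounds the Taylor remainder. With the familiar cancellation in the midpoint rule, it improves the trace-norm rate to $\varepsilon^2$.

Step 6 is proved directly. A Wigner function may change sign, and then the energy does not control velocity moments. We use a reduced form of the splitting of Pfaffelmoser [P] and Schaeffer [Sc] that needs neither energy nor positivity.

The Duhamel–Grönwall scheme is that of [BPSS], and the reduction to translates of $V$ is as in [LS1]. We make no claim for $\alpha\ge1/2$.

## 2. Elementary facts

Let $Y=L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$ with its usual, translation-invariant norm. The embedding $H^2(\mathbb R^3)\subset L^\infty$ and Young's inequality give
$$
\|gu\|_{L^2}\le C\|g\|_Y\|u\|_{H^2},\qquad
\|g*u\|_Y\le\|g\|_Y\|u\|_{L^1},\qquad
\|g*u\|_\infty\le\|g\|_Y\|u\|_{L^1\cap L^2}. \tag{2}
$$
We have $V\in W^{2,1}_{\rm loc}$ and $|\nabla^jV|\le C|x|^{-\alpha-j}$ for $j\le2$. Since $\alpha<1/2$,
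$$
V,\ \nabla V,\ \min(1,|x|)\Delta V\in Y,\qquad
\nabla V,\ \nabla^2V\in L^1+L^\infty,\qquad
|\nabla V|\le1+|x|^{-3/2}. \tag{3}
$$

## 3. The operator estimates

We identify Hilbert–Schmidt operators with their kernels in $L^2(\mathbb R^6)$. For a function $m(x,y)$, we write $mK$ for the operator with kernel $m(x,y)K(x,y)$.

**Lemma 2.** *Let $w>0$ a.e. on $\mathbb R^3$, with $1/w\in L^2$. Suppose that $K,G\in L^2(\mathbb R^6)$ and that $(1-\varepsilon^2\Delta_x)K=G/w(x)$ as distributions. Then*
$$
\operatorname{tr}|K|\le\varepsilon^{-3/2}\|1/w\|_{L^2}\|G\|_{L^2}.
$$

*Proof.* The Green function of $1-\varepsilon^2\Delta$ is $\gamma(x)=e^{-|x|/\varepsilon}/(4\pi\varepsilon^2|x|)$, and $\|\gamma\|_{L^2}^2=(8\pi\varepsilon^3)^{-1}$. The operator $S$ with kernel $\gamma(x-x')/w(x')$ has $\|S\|_{\rm HS}=\|\gamma\|_{L^2}\|1/w\|_{L^2}$.

The kernels of $K$ and of the operator product $S\circ G$ have the same image under $1-\varepsilon^2\Delta_x$, which is injective on $L^2(\mathbb R^6)$. Hence $K=S\circ G$, and $\operatorname{tr}|K|\le\|S\|_{\rm HS}\|G\|_{\rm HS}$. ∎

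For $\phi\in C^3(\mathbb R^3)$, put
$$
b_\phi(x,y)=\phi(x)-\phi(y)-(x-y)\cdot\nabla\phi\Big(\frac{x+y}2\Big).
$$

**Proposition 3.** *With $C=C(\alpha)$, and for all $a\in\mathbb R^3$:*

*(a)* $\ \|\operatorname{Op}f\|_*\le C\|f\|_{(6)}$;

*(b)* $\ \|[V(\cdot-a),\operatorname{Op}f]\|_*\le C\varepsilon\|f\|_{(6)}$;

*(c)* $\ \|b_\phi\operatorname{Op}f\|_*\le C\varepsilon^3\big(\|\nabla^2\phi\|_\infty+\|\nabla^3\phi\|_\infty\big)\|f\|_{(6)}$.

*Proof.* By density we may take $f\in C_c^\infty$. Use the variables
$$
q=\frac{x+y}2,\qquad h=x-y=\varepsilon\eta,\qquad dx\,dy=\varepsilon^3dq\,d\eta,\qquad \varepsilon\nabla_x=\tfrac\varepsilon2\nabla_q+\nabla_\eta .
$$
Then $\operatorname{Op}f=NF$, where $F(q,\eta)=\int f(q,v)e^{iv\cdot\eta}dv$. For $|\beta|\le2$, let $F_\beta=\langle q\rangle^2\partial_{q,\eta}^\beta F$. Plancherel's theorem in $\eta$ gives
$$
\|\langle\eta\rangle^4F_\beta\|_{L^2}+\|\langle\eta\rangle^2F_\beta\|_{L^2_\eta H^2_q}\le C\|f\|_{(6)}. \tag{4}
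$$
Indeed, each term involves at most six derivatives of $f$, with weight at most $C\langle q\rangle^2\langle v\rangle^2$.

All three operators have the form $m\operatorname{Op}f$ with $m\in W^{2,1}_{\rm loc}$. Set
$$
d(x)=\min(1,|x-a|),\qquad w(x)=\langle x\rangle^2d(x),\qquad
\mu=\langle h\rangle^2\big(|m|+\varepsilon|\nabla_xm|+\varepsilon^2d(x)|\Delta_xm|\big).
$$
Since $w^{-2}\le\langle x\rangle^{-4}+|x-a|^{-2}\mathbf 1_{|x-a|<1}$, we have $\|1/w\|_{L^2}\le C$ uniformly in $a$. The product rule gives
$$
(1-\varepsilon^2\Delta_x)(mF)=m\,(1-\varepsilon^2\Delta_x)F-2\varepsilon\nabla_xm\cdot\varepsilon\nabla_xF-\varepsilon^2(\Delta_xm)F .
$$
Using $\langle x\rangle^2\le C\langle q\rangle^2\langle h\rangle^2$, we obtain
$$
|mF|+|w(1-\varepsilon^2\Delta_x)(mF)|\le C\mu\sum_{|\beta|\le2}|F_\beta|.
$$
The first term on the left controls the Hilbert–Schmidt norm. By Lemma 2, the second controls the trace norm. Since $N\varepsilon^3=1$, the result is
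$$
\boxed{\ \|m\operatorname{Op}f\|_*\le C\sum_{|\beta|\le2}\|\mu F_\beta\|_{L^2(dq\,d\eta)}\ } \tag{5}
$$
It remains to bound $\mu$ in each case.

*(a)* Here $m=1$, so $\mu\le\langle\eta\rangle^2$. Apply (4).

*(b)* Here $m=V(x-a)-V(y-a)$. Fix $\eta$, so that $x$ and $y$ are translates of $q$. As a function of $q$,
$$
\|m\|_Y\le\min\big(2\|V\|_Y,\ |h|\,\|\nabla V\|_Y\big).
$$
By (3), the functions $\nabla_xm=\nabla V(x-a)$ and $d\,\Delta_xm=d(x)\Delta V(x-a)$ are bounded in $Y$. Therefore
$$
\|\mu(\cdot,\eta)\|_Y\le C(1+|h|^2)\big(\min(1,|h|)+\varepsilon\big)\le C(\varepsilon+|h|+|h|^2)\le C\varepsilon\langle\eta\rangle^2 .
$$
By (2), $\|\mu F_\beta\|_{L^2}\le C\varepsilon\|\langle\eta\rangle^2F_\beta\|_{L^2_\eta H^2_q}$. Apply (4).

*(c)* By linearity assume $\|\nabla^2\phi\|_\infty+\|\nabla^3\phi\|_\infty\le1$. Here
$$
\begin{aligned}
m&=\phi(q+\tfrac h2)-\phi(q-\tfrac h2)-h\cdot\nabla\phi(q),\\
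\nabla_xm&=\nabla\phi(q+\tfrac h2)-\nabla\phi(q)-\tfrac12\nabla^2\phi(q)h,\\
\Delta_xm&=\Delta\phi(q+\tfrac h2)-\Delta\phi(q)-\tfrac14h\cdot\nabla\Delta\phi(q).
\end{aligned}
$$
Expand about $q$, noting that the quadratic terms in $m$ cancel. Taylor's formula gives
$$
|m|\le C\min(|h|^2,|h|^3),\qquad |\nabla_xm|\le C|h|^2,\qquad |\Delta_xm|\le C|h|.
$$
Hence
$$
\mu\le C\big(|h|^3+|h|^4\big)+C\langle h\rangle^2\big(\varepsilon|h|^2+\varepsilon^2|h|\big)\le C\varepsilon^3\langle\eta\rangle^4 .
$$
Apply (4). ∎

## 4. Proof of Theorem 1(ii)

We use part (i), which is proved independently in Section 5.

First we record a bound on the field. Since $\langle z\rangle^{-4}\in L^2(\mathbb R^6)$ and $\langle v\rangle^{-4}\in L^2(\mathbb R^3)$, Cauchy–Schwarz gives $\|\nabla^j\varrho_f\|_{L^1\cap L^2}\le C\|f\|_{(j)}$. By (2) and (3), the convolution $\nabla^jE_f=-\nabla V*\nabla^j\varrho_f$ is continuous and satisfies
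$$
\|\nabla^jE_f\|_\infty\le C\|f\|_{(j)},\qquad 0\le j\le6. \tag{6}
$$

Let $\tilde\omega_t=\operatorname{Op}f_t$, $\phi_t=V*\varrho_{f_t}$ and $D_t=\omega_t-\tilde\omega_t$. By Proposition 3(a), $\|D_t\|_*$ is bounded on $[0,T]$.

For a trace-class operator $K$, the singular value decomposition shows that $h\mapsto K(\cdot+\frac h2,\cdot-\frac h2)$ is continuous into $L^1$, with norm at most $\operatorname{tr}|K|$. Its value at $h=0$ is the diagonal of $K$. For $K=\operatorname{Op}f_t$ this value is $N\varrho_{f_t}$. Consequently
$$
\|\rho_t-\varrho_{f_t}\|_{L^1}\le\|D_t\|_* . \tag{7}
$$

Take the Fourier transform of (V) in $v$, and use $\varepsilon^2(\Delta_x-\Delta_y)=2\varepsilon\nabla_q\cdot\nabla_\eta$. This gives
$$
i\varepsilon\partial_t\tilde\omega_t=[-\varepsilon^2\Delta,\tilde\omega_t]+\big(h\cdot\nabla\phi_t(q)\big)\tilde\omega_t .
$$
Subtracting from (H), we find $i\varepsilon\partial_tD_t=[H_t,D_t]+R_t$, where
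$$
R_t=\int(\rho_t-\varrho_{f_t})(a)\,[V(\cdot-a),\tilde\omega_t]\,da+b_{\phi_t}\tilde\omega_t .
$$
Proposition 3(b),(c), together with (6), (7) and part (i), yields
$$
\|R_t\|_*\le C\varepsilon\|D_t\|_*+C\varepsilon^3 .
$$

The equation for $D_t$ is a Schrödinger equation in $L^2(\mathbb R^6)$ with a bounded real potential and an $L^2$ source. Thus Duhamel's formula holds:
$$
D_t=U(t,0)D_0U(t,0)^*+\frac1{i\varepsilon}\int_0^tU(t,s)R_sU(t,s)^*\,ds .
$$
The norm $\|\cdot\|_*$ is unitarily invariant, so
$$
\|D_t\|_*\le\|D_0\|_*+C\int_0^t\big(\|D_s\|_*+\varepsilon^2\big)\,ds .
$$
Grönwall's lemma proves (ii). ∎

## 5. Proof of Theorem 1(i)

### Step 1. Linear estimates

Let $E(t,x)$ be bounded and uniformly Lipschitz in $x$, and put $\mathcal T=\partial_t+2v\cdot\nabla_x+E\cdot\nabla_v$. The flow $Z_t=(X_t,\Xi_t)$ of $\dot X=2\Xi$, $\dot\Xi=E(t,X)$ preserves Lebesgue measure. Integrating along it gives
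$$
\|u_t\|_{L^p}\le\|u_0\|_{L^p}+\int_0^t\|\mathcal Tu\|_{L^p}\,ds. \tag{8}
$$

Suppose also that $E\in L^\infty_tC^6_b$, and let $g_t=f_0\circ Z_t^{-1}$, so that $\mathcal Tg=0$. On bounded time intervals, the derivatives of $Z_t^{-1}$ of orders $1$ to $6$ are bounded, and $\langle Z_t(z)\rangle$ is comparable to $\langle z\rangle$. Hence $\|g_t\|_{(6)}$ is locally bounded.

Apply (8) with $p=2$ to $u=\langle z\rangle^4\partial^\beta g$. The Leibniz rule and the bound $|\mathcal T\langle z\rangle^4|\le C(1+\|E\|_\infty)\langle z\rangle^4$ give, for $k\le6$,
$$
\|g_t\|_{(k)}\le\|f_0\|_{(k)}+C\int_0^t\Big[(1+\|E\|_{W^{1,\infty}})\|g\|_{(k)}+\sum_{j=2}^k\|\nabla^jE\|_\infty\|g\|_{(k+1-j)}\Big]ds. \tag{9}
$$

Let $g'$ be the transport of $f_0$ by another bounded Lipschitz field $E'$. Apply (8), for the field $E'$, to $g-g'$. Cauchy–Schwarz and (2) then give
$$
\|g_t-g_t'\|_{L^1}\le\int_0^t\|(E-E')\cdot\nabla_vg\|_{L^1}\,ds\le C\int_0^t\|E-E'\|_Y\|g\|_{(3)}\,ds. \tag{10}
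$$

### Step 2. Local existence and uniqueness

The set of $f\in C([0,\tau];L^1)$ with $\sup_t\|f_t\|_{(6)}\le2M$ is closed in $C([0,\tau];L^1)$, by weak lower semicontinuity of the norm. Map $f$ to the transport of $f_0$ by $E_f$.

By (6) and (9), the image satisfies $\|g_t\|_{(6)}\le Me^{C(1+M)\tau}$. By (2), $\|E_f-E_{f'}\|_Y\le C\|f-f'\|_{L^1}$. With (10), this shows that the map is a contraction of the set into itself for small $\tau=\tau(\alpha,M)$. Its fixed point solves (V).

Any other solution in $C_tL^1$ with bounded density has a bounded Lipschitz field, by (3). It therefore agrees with ours, by (10) and Grönwall's lemma.

The existence time depends only on a bound for the norm of the datum. It thus suffices to prove $\|f_t\|_{(6)}\le C(\alpha,M,T)$ on every interval $[0,\tau]\subset[0,T]$ on which the solution exists with bounded norm.

### Step 3. The density is bounded

In this step, constants depend only on $M$. Cauchy–Schwarz and Sobolev's inequality give $\|f_0\|_{L^1}\le C$ and $|f_0|\le C\langle v\rangle^{-4}$. Define
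$$
Q=1+\sup_z\int_0^\tau|E_f(t,X_t(z))|\,dt ,
$$
which is finite by (6). Velocities change by at most $Q$ along the flow. Hence $|f_t(x,v)|\le C\langle(|v|-Q)_+\rangle^{-4}$, and
$$
\int|f_t(x,v)|\,dv\le CQ^3 . \tag{11}
$$
Splitting the integral at $|y|=1/L$ shows that
$$
0\le n\le CL^3,\quad\int n\le C\quad\Longrightarrow\quad\int n(y)|y|^{-3/2}dy\le C'L^{3/2}. \tag{12}
$$
By (3), (11) and (12), $\|E_f\|_\infty\le CQ^{3/2}$. We now show that integration in time lowers this exponent below $1$.

Fix $z_0$, and write $y=X_t(z)-X_t(z_0)$ and $u=\Xi_t(z)-\Xi_t(z_0)$. By (3) and preservation of measure,
$$
\int_0^\tau|E_f(t,X_t(z_0))|\,dt\le CT+\int_0^\tau\!\!\int|f_0(z)|\,|y|^{-3/2}\,dz\,dt .
$$
Put $P=Q^{5/8}$ and $r=Q^{-11/8}$. Cover the domain of the last integral by three sets.

* **The set $|u|\le P$.** At each time, these particles have spatial density at most $CP^3$, because $f$ is bounded. By (12), they contribute at most $CTP^{3/2}$.

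* **The set $|y|\le r$.** By (11), this contributes at most $CTQ^3r^{3/2}$.

* **The set $|u|>P$, $|y|>r$.** We have $|\dot u|\le CQ^{3/2}$. So we can cut $[0,\tau]$ into at most $C(1+T)Q^{3/2}/P$ intervals, on each of which $u$ varies by at most $P/2$.

  Fix $z$ and such an interval $I$, and suppose that $|u(t_0)|>P$ for some $t_0\in I$. With $e=u(t_0)/|u(t_0)|$, we have $\frac d{dt}(e\cdot y)=2e\cdot u\ge P$ throughout $I$. Thus
  $$
  \int_I\mathbf 1_{|y|>r}|y|^{-3/2}dt\le\frac1P\int_{\mathbb R}\max(r,|s|)^{-3/2}ds=\frac6{P\sqrt r}.
  $$
  Sum over the intervals and integrate against $|f_0|$. The contribution is at most $C(1+T)Q^{3/2}P^{-2}r^{-1/2}$.

Our choice of $P$ and $r$ gives
$$
P^{3/2}=Q^3r^{3/2}=Q^{3/2}P^{-2}r^{-1/2}=Q^{15/16}.
$$
Taking the supremum over $z_0$, we obtain $Q\le C(1+T)Q^{15/16}$. Hence $Q\le C(1+T)^{16}$.

### Step 4. Derivatives

By (3), (11) and Step 3,
$$
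\|E_f\|_{W^{1,\infty}}\le C\|\varrho_f\|_{L^1\cap L^\infty}\le C(1+T)^{48}.
$$
Insert this and (6) into (9):
$$
\|f_t\|_{(k)}\le M+C\int_0^t\Big[(1+T)^{48}\|f\|_{(k)}+\sum_{j=2}^k\|f\|_{(j)}\|f\|_{(k+1-j)}\Big]ds .
$$
For $k=1$ the sum is empty. For $k\ge2$, the only term of the sum containing $\|f\|_{(k)}$ is $\|f\|_{(k)}\|f\|_{(1)}$. The inequality is therefore linear in $\|f\|_{(k)}$ once the lower norms are bounded. Grönwall's lemma, applied successively for $k=1,\dots,6$, proves (i). ∎

**Remark (dependence on $T$).** A remark in [S] gives a triple exponential bound in $T$ for the constants. A small change in Step 4 improves this.

Split $\nabla V$ with a smooth cutoff at radius $\lambda\le1$. The inner part has $L^2$ norm $O(\lambda^{1/2-\alpha})$, and the gradient of the outer part has $L^2$ norm $O(\lambda^{-1/2-\alpha})$. Hence
$$
\|\nabla^kE_f\|_\infty\le C\lambda^{1/2-\alpha}\|f\|_{(k)}+C\lambda^{-1/2-\alpha}\|f\|_{(k-1)} .
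$$
Use this for the term $j=k$ of (9), with $\lambda^{\alpha-1/2}=1+\sup_{t\le T}\|f_t\|_{(1)}$. The coefficient of $\|f\|_{(k)}$ is then $O((1+T)^{48})$, and the other terms are polynomially bounded in the lower norms. By induction, $\|f_t\|_{(6)}\le\exp(C(1+T)^{49})$ with $C=C(\alpha,M)$. The prefactor of $N\varepsilon^2$ in (1) is therefore at most $\exp\exp(C(1+T)^{49})$.
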